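\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Nonlocal doubly nonlinear parabolic systems]{The sharp range of H\"older regularity for nonlocal doubly nonlinear parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents for which bounded solutions of nonlocal doubly nonlinear parabolic systems with measurable kernels are continuous. The prototype is
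\[
\partial_t(|u|^{q-1}u)+\mathrm{P.V.}\int_{\R^n}\frac{|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))}{|x-y|^{n+sp}}\dd y=0,
\]
where $u$ takes values in $\R^N$, $0<s<1$, $p>1$ and $q>0$. If $p\ge \frac{2n}{n+s}$, then locally bounded solutions satisfying a parabolic tail condition are locally H\"older continuous, for all $q$ and $N$. If $p<\frac{2n}{n+s}$, then for every $q\ne1$ there is a kernel that admits a bounded discontinuous solution with $N=n+1$. The regularity proof combines a vectorial De Giorgi technique, a retention estimate and a blow-up argument in intrinsic cylinders.
\end{abstract}
\maketitle

\section{Introduction}
The continuity of bounded solutions to the scalar doubly nonlinear equation
\begin{equation}\label{local}
\partial_t(|u|^{q-1}u)-\operatorname{div}(|Du|^{p-2}Du)=0
\end{equation}
is now well understood. Sign-changing solutions are H\"older continuous in the borderline, doubly degenerate and doubly singular cases \cite{BDL,BDLS,LS}. The two mixed cases were studied in \cite{CHSSY,Sk}. Cassanello, Henriques, Kurki Sch\"atzler and Liao \cite{CHKL} then found the exact range for equations with measurable coefficients, and constructed discontinuous solutions outside it.

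The nonlocal counterpart of \eqref{local} is
\begin{equation}\label{system}
\partial_t(|u|^{q-1}u)+\mathrm{P.V.}\int_{\R^n}|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))K(x,y,t)\dd y=0,
\end{equation}
where $K$ is comparable to $|x-y|^{-n-sp}$. For scalar $u$, H\"older estimates were obtained in \cite{DKP} in the stationary case and in \cite{CCV,APT,Liao1,BK} for $q=1$. Adimurthi \cite{Ad} treated $q=p-1$, and Li \cite{Li} treated the doubly degenerate case $p>2$, $q<p-1$. Parts of the mixed cases are covered by \cite{AM,SSY}.

Much less is known when $u$ is vector valued. Solutions of the local $p$-Laplace system are regular \cite{Uh,DF}, and higher integrability is available for local doubly nonlinear systems \cite{BDKS}. For stationary nonlocal systems, Caffarelli and D\'avila \cite{CD} proved H\"older estimates when the operator is linear, Behn, Diening, Nowak and Scharle \cite{BDNS} proved local boundedness under $p$-growth, and De Filippis, Mingione and Nowak \cite{DMN} developed a partial regularity theory. We are not aware of a result on continuity at every point for the system \eqref{system} with $q\neq1$.

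In this paper we show that, for $q\ne1$, bounded solutions of \eqref{system} are continuous for all admissible kernels and all target dimensions if and only if
\begin{equation}\label{range}
p\ge\frac{2n}{n+s}.
\end{equation}
In that case they are H\"older continuous. The range \eqref{range} contains every $p\geq 2$, so the theorem of \cite{Li} holds for systems and with no restriction on $q$. The threshold does not depend on $q\ne 1$, and it disappears at $q=1$. It also has a vectorial origin. Indeed, our discontinuous solutions exist for $q=p-1$, where bounded scalar solutions are H\"older continuous \cite{Ad}.

As in \cite{BDL,Li}, we argue separately near zero and away from zero. The scalar proofs pass from one regime to the other by a pointwise lower bound for $|u|$, obtained by truncation. For a system with $q\ne1$, the criterion for invariant regions in \cite{CCS} leaves only balls centered at the origin, convex cones and their intersections. None of these keeps $u$ away from zero. We prove instead that either $\sup|u|$ decreases, or $u$ is close in mean to a nonzero constant vector. This is where \eqref{range} is essential. In the second case a blow-up leads to a system with time derivative $A\partial_tv$, where $A$ is not a multiple of the identity. For this system we prove H\"older estimates by truncating with rectangular boxes. A correction to the truncation makes up for the flatness of their faces. The case $q=1$ is a by-product of this step.

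Several of our tools come from earlier work. Shrinking a convex set that contains the values of a solution is an idea from \cite{Ca,CD}, and truncation by projections is taken from \cite{BDNS}. The positive long-range term in the energy estimate was exploited in \cite{CCV,APT,Liao1}. Time dependent levels that absorb the tail appear in \cite{KW,Liao2}, and the blow-up scheme goes back to \cite{GM}. Retention of mass was used for scalar equations in \cite{CHSSY,Sk,SSY}, and the strict form of \eqref{range} occurs in \cite{SSY}. Logarithmic cutoffs at the critical exponent and self-similar discontinuous solutions both appear in \cite{CHKL} for \eqref{local}. The mechanism of our example is different: its profile winds around the origin of the target space.

The results and some preliminaries are given in Section 2. Section 3 contains the Caccioppoli inequality and its consequences. Section 4 treats solutions near zero. Section 5 treats solutions away from zero and completes the regularity proof. The discontinuous solutions are constructed in Section 6.

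\section{Statement of the main results}
Let $n,N\ge1$, $0<s<1$, $p>1$ and $q>0$. Let $\Omega\subset\R^n$ be open and $\Omega_T=\Omega\times(0,T)$. For $z_0=(x_0,t_0)$ we write $Q_r(z_0)=B_r(x_0)\times(t_0-r^{sp},t_0)$, and we drop the center when it is the origin. We put $p'=\frac p{p-1}$, $\bar p=\max\{p,2\}$ and
\[
\beta(\xi)=|\xi|^{q-1}\xi,\quad J(\xi)=|\xi|^{p-2}\xi,\quad \delta u=u(x,t)-u(y,t),\quad \mathrm d\mu=\frac{\mathrm dx\dd y}{|x-y|^{n+sp}}.
\]
Thus $[u]_{W^{s,p}(B)}^p=\iint_{B\times B}|\delta u|^p\dd\mu$. The kernel $K$ is scalar and measurable, and satisfies
\begin{equation}\label{kernel}
\Lambda^{-1}|x-y|^{-n-sp}\le K(x,y,t)=K(y,x,t)\le\Lambda|x-y|^{-n-sp}.
\end{equation}
The space $L^{p-1}_{sp}(\R^n)$ consists of the maps with $\int|u|^{p-1}(1+|y|)^{-n-sp}\dd y<\infty$. Following \cite{BK,Li}, we fix $m>p-1$ and set
\[
\mathrm{Tail}_m(u;Q_R(z_0))=\bigg(\fint_{t_0-R^{sp}}^{t_0}\Big(R^{sp}\int_{\R^n\setminus B_R(x_0)}\frac{|u(y,t)|^{p-1}}{|y-x_0|^{n+sp}}\dd y\Big)^{\frac m{p-1}}\dd t\bigg)^{\frac1m}.
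\]

\begin{definition}
A map $u:\R^n\times(0,T)\to\R^N$ is a weak solution to \eqref{system} in $\Omega_T$ if
\[
u\in C_{\rm loc}(0,T;L^{q+1}_{\rm loc}(\Omega))\cap L^p_{\rm loc}(0,T;W^{s,p}_{\rm loc}(\Omega))\cap L^m_{\rm loc}(0,T;L^{p-1}_{sp}(\R^n))
\]
and, for all $\varphi\in C_c^\infty(\Omega_T;\R^N)$,
\[
-\iint\beta(u)\cdot\partial_t\varphi\dd x\dd t+\frac12\int\iint_{\R^n\times\R^n}J(\delta u)\cdot\delta\varphi\,K\dd x\dd y\dd t=0.
\]
\end{definition}

The \emph{data} are $n,N,m,p,q,s,\Lambda$. The letter $\gamma$ denotes a constant that may change from line to line. In Sections 2--5 it depends only on the data and on the parameters named in the statement at hand.

\begin{theorem}\label{main1}
Assume that $p\ge\frac{2n}{n+s}$ or that $q=1$. Let $u$ be a locally bounded weak solution to \eqref{system}, \eqref{kernel}. Then $u$ is locally H\"older continuous in $\Omega_T$. More precisely, let $Q_R(\mathfrak z)\Subset\Omega_T$ and $\|u\|_{L^\infty(Q_R(\mathfrak z))}+\mathrm{Tail}_m(u;Q_R(\mathfrak z))\le M$. Then
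\begin{equation}\label{holder}
|u(x_1,t_1)-u(x_2,t_2)|\le\gamma_0\bigg(\frac{|x_1-x_2|+|t_1-t_2|^{\frac1{sp}}}R\bigg)^\alpha
\end{equation}
for almost all $(x_1,t_1),(x_2,t_2)\in Q_{R/4}(\mathfrak z)$. Here $\alpha\in(0,1)$ depends only on the data, and $\gamma_0$ depends only on the data and $M$.
\end{theorem}

\begin{theorem}\label{main2}
Let $1<p<\frac{2n}{n+s}$, $q\ne1$ and $N\ge n+1$. There exist $\Lambda$, a kernel satisfying \eqref{kernel}, and a bounded weak solution to \eqref{system} in $\R^n\times\R$ such that $\inf_{r>0}\essosc_{Q_r}u>0$.
\end{theorem}

\begin{remark}\rm
For $N\ge n+1$ the two theorems cover all $s,p,q$. When $p<\frac{2n}{n+s}$ and $q\neq1$, they do not decide the case $N\le n$, nor the case of the particular kernel $|x-y|^{-n-sp}$.
\end{remark}

We now collect some preliminaries. By H\"older's inequality we may assume $m\le p$, so that $\bar m=\frac m{p-1}\in(1,p']$. We write $\|F\|_{\bar m}$ for the $L^{\bar m}$ norm of a function of time. Enlarging $\Lambda$, we assume that the eigenvalues of $D\beta(a)$ lie in $[\Lambda^{-1},\Lambda]$ for $\frac12\le|a|\le2$. The letter $A$ denotes a diagonal matrix with entries in this interval. We fix $\vartheta\in(0,1)$ such that
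\begin{equation}\label{theta}
\vartheta\le \tfrac{sp}n,\qquad\text{and}\qquad \vartheta\ge2-p\ \text{ if \eqref{range} holds}.
\end{equation}
This is possible because \eqref{range} means $n(2-p)\le sp$. Let $p_*=p+2\vartheta$. Under \eqref{range} we have $p_*>\bar p$. For a ball $B$ of radius in $[\frac14,1]$, H\"older's inequality and the embedding $W^{s,p}(B)\subset L^{p/(1-\vartheta)}(B)$ give
\begin{equation}\label{sobolev}
\iint_{B\times I}|w|^{p_*}\dd x\dd t\le\gamma\int_I\|w\|_{W^{s,p}(B)}^p\dd t\,\Big(\esssup_{I}\int_B|w|^2\dd x\Big)^\vartheta.
\end{equation}

We treat tails as source terms. Let $B'\subset B$ be balls, $I$ an interval and $b:\R^N\to\R^N$. We write
\begin{equation}\label{loc}
\partial_tb(u)+\LL_Bu=f\quad\text{in }B'\times I
\end{equation}
if $u\in L^p(I;W^{s,p}(B))\cap L^\infty(I;L^2(B))$ and, for some kernel satisfying \eqref{kernel},
\[
-\iint b(u)\cdot\partial_t\varphi+\frac12\int_I\iint_{B\times B}J(\delta u)\cdot\delta\varphi\,K=\iint f\cdot\varphi\quad\text{for all }\varphi\in C_c^\infty(B'\times I;\R^N).
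\]
We abbreviate $\LL_R=\LL_{B_R}$. Every source below is bounded by an integrable function of $t$ plus a multiple of $|u|^{p-1}$. For $\varphi\in C_c^\infty(B')$, \eqref{loc} implies
\begin{equation}\label{mean}
\Big|\frac{\mathrm d}{\mathrm dt}\int b(u)\varphi\dd x\Big|\le\Lambda[\varphi]_{W^{s,p}(\R^n)}[u]_{W^{s,p}(B)}^{p-1}+\int|f||\varphi|\dd x.
\end{equation}
Two operations will be used repeatedly.

\emph{Restriction.} If $B_\rho\subset B$ and $\rho'<\rho$, then in $(B'\cap B_{\rho'})\times I$ we may replace $\LL_B$ by $\LL_\rho$. This adds $-\int_{B\setminus B_\rho}J(\delta u)K\dd y$ to the source. For any $c\in\R^N$ the added term is bounded by
\begin{equation}\label{restrict}
\gamma\Big(1-\frac{\rho'}\rho\Big)^{-n-sp}\bigg(\frac{|u(x,t)-c|^{p-1}}{\rho^{sp}}+\int_{B\setminus B_\rho}\frac{|u(y,t)-c|^{p-1}}{|y|^{n+sp}}\dd y\bigg).
\end{equation}

\emph{Scaling.} The map
\begin{equation}\label{scale}
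\tilde u(x,t)=\lambda^{-1}\big(u(\rho x,\theta\rho^{sp}t)-c\big)
\end{equation}
solves a system \eqref{loc} with the same $\Lambda$, with $\tilde b(\xi)=\theta^{-1}\lambda^{1-p}(b(c+\lambda\xi)-b(c))$ and with source $\rho^{sp}\lambda^{1-p}f(\rho x,\theta\rho^{sp}t)$. A bound $F(t)$ for $f$ becomes a bound $\tilde F(t)$ with
\begin{equation}\label{scaleF}
\|\tilde F\|_{\bar m}\le\lambda^{1-p}\theta^{-\frac1{\bar m}}\rho^{sp(1-\frac1{\bar m})}\|F\|_{\bar m}.
\end{equation}
One may also dilate $x$ and $t$ independently and keep $b$ fixed. This changes $\Lambda$ and preserves $\int F\dd t$.

Let $b=\beta$ or $b=A$. We let $\|\xi\|$ be the Euclidean norm in the first case and $\max_i|\xi_i|$ in the second. Put
\[
M_0=1+\Lambda(4\sqrt N)^{p-1}\int_{|y|>1/2}|y|^{-n-sp}\dd y.
\]
We call $u$ \emph{normalized} if $\partial_tb(u)+\LL_1u=f$ in $B_{1/2}\times(-1,0)$, $\|u\|\le1$ in $Q_1$, and $|f|\le F(t)$ with $\|F\|_{\bar m}\le M_0$.

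\begin{lemma}\label{normal}
Let either $b=\beta$, $c=0$, $\theta=\lambda^{q+1-p}$, or $b=A$, $\theta=\lambda^{2-p}$. Suppose that \eqref{loc} holds in $Q_r$ with $|f|\le F(t)$ and $\|F\|_{\bar m}\le M$. Suppose also that $\|u-c\|\le\lambda$ in $Q_r$ and $|\delta u|\le4\sqrt N\lambda$ for $x,y\in B$. Then \eqref{scale} is normalized whenever $\rho$ is small in terms of the data, $r$, $\lambda$ and $M$.
\end{lemma}
\begin{proof}
We have $\tilde b=b$. For small $\rho$, $\|\tilde u\|\le1$ in $Q_1$ and $\|\tilde F\|_{\bar m}\le1$. Restriction to $\LL_1$ adds at most $M_0-1$ to the source in $B_{1/2}$.
\end{proof}

We call $(\Phi,T)$ an \emph{entropy pair} for $b$ if $\Phi=H(b(\xi),k)$ and $T=\nabla_zH(b(\xi),k)$ for a $C^1$ function $H(z,k)$ with the following properties. The field $T$ is Lipschitz in $\xi$, uniformly in the real parameter $k$. The functions $T$ and $\partial_k\Phi$ grow at most linearly. Finally, either $H$ is convex in $z$ or $b=A$. These properties are needed only on a ball containing the values of $u$, or on $\R^N$ if $u$ is unbounded. The next lemma is a version of the chain rule of \cite{AL}.

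\begin{lemma}\label{chain}
Let $u$ solve \eqref{loc}, let $k(t)$ be absolutely continuous, and let $\phi(x,t)\ge0$ be Lipschitz and vanish for $x$ outside a compact subset of $B'$. For an entropy pair evaluated at $(u,k(t))$, we have
\[
\frac{\mathrm d}{\mathrm dt}\int\Phi\phi\dd x+\frac12\iint_{B\times B}J(\delta u)\cdot\delta(\phi T)K=\int\big((f\cdot T+k'\partial_k\Phi)\phi+\Phi\partial_t\phi\big)\dd x
\]
in the sense of distributions on $I$.
\end{lemma}
\begin{proof}
The forward and backward difference quotients of $b(u)$ in time are Steklov averages of $f-\LL_Bu$. They converge in $L^{p'}((W^{s,p})^*)+L^1(L^2)$, and can therefore be tested with $\phi T\in L^p(W^{s,p})\cap L^\infty(L^2)$. If $H$ is convex, then
\[
\nabla_zH(z_0,k)\cdot(z_1-z_0)\le H(z_1,k)-H(z_0,k)\le\nabla_zH(z_1,k)\cdot(z_1-z_0).
\]
In the limit, the two quotients thus give the two inequalities that make up the identity. If $b=A$, then $\nabla_zH$ is Lipschitz, so $H$ is the difference of two convex functions to which this argument applies.
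\end{proof}

\section{Caccioppoli inequality}
We work in two settings at once.
\begin{itemize}
\item[(I)] Here $b=\beta$ and $|u|\le1$. The set $C_k\subset\R^N$ is the closed ball of radius $r_0+k$ about the origin, where $r_0\in[\frac12,1]$.
\item[(II)] Here $b=A$, and $C_k=\prod_i[l_i-k,l_i'+k]$, where $-3\le l_i\le l_i'\le3$.
\end{itemize}
In both settings $0\le k\le3$, and no constant depends on $r_0,l_i,l_i'$. Let $\Pi_k$ be the nearest point projection onto $C_k$, and put
\[
S\xi=\xi-\Pi_k\xi,\qquad w_k(\xi)=|S\xi|.
\]
The function $w_k$ is convex and $1$-Lipschitz, and $w_{k+h}\le(w_k-h)_+$. For two values $\xi,\xi'$ we write $\Delta=\xi-\xi'$, $w=w_k(\xi)$, $w'=w_k(\xi')$, $\bar w=\max\{w,w'\}$, and
\[
\mathcal D=(S\xi-S\xi')\cdot\Delta+\min\{1,\bar w\}^2|\Delta|^2,\qquad G=|w-w'|+\min\{1,\bar w\}|\Delta|.
\]
Since $(S\xi-S\xi')\cdot\Delta\ge|S\xi-S\xi'|^2$ and $|\xi|\le\gamma(1+w)$, we have
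\begin{equation}\label{G}
G^2\le2\mathcal D,\qquad G\le2|\Delta|,\qquad |\Delta|\le\gamma(1+\bar w),\qquad G\le\gamma\bar w.
\end{equation}

\begin{lemma}\label{entropy}
In both settings there is an entropy pair such that
\begin{gather}
\gamma^{-1}w^2\le\Phi\le\gamma w^2,\qquad|T|\le\gamma w,\qquad\partial_k\Phi\le-\gamma^{-1}w,\label{Ea}\\
(T(\xi)-T(\xi'))\cdot\Delta\ge\gamma^{-1}\mathcal D,\label{Eb}\\
T(\xi)\cdot\Delta\ge-\gamma wG.\label{Ec}
\end{gather}
\end{lemma}
\begin{proof}
Convexity of $w_k$ gives $S\xi\cdot\Delta\ge w(w-w')$.

In setting (I) we take $T=S\xi$ and $\Phi=q\int_0^{|\xi|}\sigma^{q-1}(\sigma-r_0-k)_+\dd\sigma$. Then \eqref{Ea} and \eqref{Ec} are immediate. For scalars $\phi,\phi'$ we have
\begin{equation}\label{identity}
(\phi\xi-\phi'\xi')\cdot\Delta=\tfrac12(\phi+\phi')|\Delta|^2+\tfrac12(\phi-\phi')(|\xi|^2-|\xi'|^2).
\end{equation}
As $w/|\xi|$ is nondecreasing in $|\xi|\le1$, this gives $(S\xi-S\xi')\cdot\Delta\ge\frac12\bar w|\Delta|^2$. Hence \eqref{Eb} holds.

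In setting (II) we put $W=S\xi\cdot AS\xi$, $\zeta=\frac W{1+W}$ and $g=\frac{\xi\cdot A\xi}{(1+W)^2}$. For a small $\epsilon>0$ we define
\[
\Phi=\tfrac12W+\tfrac\epsilon2\,\zeta\,\xi\cdot A\xi,\qquad T=A^{-1}\nabla_\xi\Phi=(1+\epsilon g)S\xi+\epsilon\zeta\xi.
\]
Let $\chi=\min\{1,w\}$. Then $0\le g\le\gamma$, $\zeta$ is comparable to $\chi^2$, and $\zeta|\xi|\le\gamma w\chi$. Moreover $\partial_k\Phi=\frac12(1+\epsilon g)\partial_kW\le-\Lambda^{-1}w$. This proves \eqref{Ea} and \eqref{Ec}.

To prove \eqref{Eb}, we evaluate all functions at $\xi'+\tau\Delta$, $0\le\tau\le1$, and denote the derivative in $\tau$ by a dot. Almost everywhere $\dot S_i\in\{0,\Delta_i\}$, and $\dot S_i=\Delta_i$ where $S_i\ne0$. Therefore $\dot S\cdot\Delta=|\dot S|^2$ and $|S\cdot\Delta|\le w|\dot S|$. In addition,
\[
|\dot g|\le\gamma(1+w)^{-3}|\Delta|,\qquad|\dot\zeta|\le\gamma w(1+w)^{-4}|\dot S|.
\]
It follows that $T$ is Lipschitz and that
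\[
\dot T\cdot\Delta\ge|\dot S|^2+\epsilon\big(\gamma^{-1}\chi^2|\Delta|^2-\gamma\chi|\dot S||\Delta|\big)\ge\gamma^{-1}\big(|\dot S|^2+\chi^2|\Delta|^2\big),
\]
once $\epsilon$ is fixed small. We integrate in $\tau$ and note that $\int_0^1|\dot S|^2=(S\xi-S\xi')\cdot\Delta$. If $w\ge\bar w/2$ on the whole segment, \eqref{Eb} follows at once. Otherwise $\int_0^1|\dot S|^2\ge\bar w^2/4$, which controls $\min\{1,\bar w\}^2|\Delta|^2$ by \eqref{G}.
\end{proof}

From now on these quantities are evaluated at $\xi=u(x,t)$, $\xi'=u(y,t)$ and $k=k(t)$.

\begin{lemma}\label{cacc}
Let $u$ solve \eqref{loc} in setting {\rm(I)} or {\rm(II)}. Let $k(t)\in[0,3]$ be absolutely continuous and nondecreasing. Let $0\le\eta\le1$ be a cutoff function as in Lemma \ref{chain}, and let $\ell\ge p$. Then
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\Phi\eta^\ell\dd x&+\gamma^{-1}\iint_{B\times B}\min\{\eta(x),\eta(y)\}^\ell|\delta u|^{p-2}\mathcal D\dd\mu\\
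&\le\gamma\int\Big(|f|-\frac{k'}{\gamma_1}\Big)_+w\eta^\ell\dd x+\gamma\int w^2|\partial_t\eta^\ell|\dd x\\
&\quad+\gamma_\ell\iint_{B\times B}\eta(x)^{\ell-p}|\delta\eta|^p\,w(x)(\bar w+\bar w^{p-1})\dd\mu.
\end{align*}
The constants $\gamma$ and $\gamma_1$ depend only on the data, and $\gamma_\ell$ depends also on $\ell$.
\end{lemma}
\begin{proof}
By Lemma \ref{chain} and \eqref{Ea}, it suffices to estimate $J(\delta u)\cdot\delta(\eta^\ell T)$ from below. By symmetry we assume $\eta(x)\ge\eta(y)$ and $\eta(x)>0$, and we put $d=1-\eta(y)/\eta(x)$. Then \eqref{Eb} and \eqref{Ec} give
\[
J(\delta u)\cdot\delta(\eta^\ell T)\ge|\Delta|^{p-2}\big(\gamma^{-1}\eta(y)^\ell\mathcal D-\gamma\ell\,\eta(x)^\ell d\,wG\big).
\]
If $d\le\frac12$ and $G\ge\gamma_\ell wd$ with $\gamma_\ell$ large, half of the positive term absorbs the negative one, because $G^2\le2\mathcal D$. In the remaining cases we claim that
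\[
|\Delta|^{p-2}G\le\gamma_\ell\,d^{p-1}(\bar w+\bar w^{p-1}),
\]
which proves the lemma. Indeed, in these cases $G\le\gamma_\ell\bar wd$, where we use \eqref{G} if $d>\frac12$. For $p\le2$ the claim follows from $|\Delta|^{p-2}G\le2G^{p-1}$. For $p>2$ it follows from $|\Delta|\le G/\min\{1,\bar w\}\le\gamma_\ell\max\{1,\bar w\}d$.
\end{proof}

The first consequence is a De Giorgi-type lemma. Its smallness condition involves a large power of the level gap $h$.

\begin{lemma}\label{DG}
In setting {\rm(I)} or {\rm(II)}, let $\partial_tb(u)+\LL_Ru=f$ in $Q_1$, where $R\ge2$ and $|f|\le F(t)+M|u|^{p-1}$. Let $k(t)\in[0,1]$ be absolutely continuous with $k'\ge\gamma_1F$. Assume one of the following:
\begin{itemize}
\item[(i)] $|u|\le M$ in $B_R\times(-1,0)$, and $r=p$;
\item[(ii)] \eqref{range} holds, $R=2$, $\iint_{B_2\times(-1,0)}|u|^p\le M$, and $r=\bar p$.
\end{itemize}
There exist $\nu_0,\kappa_0>0$, depending only on the data and $M$, such that if $0<h\le1$ and $\iint_{Q_1}w_{k}(u)^r\le\nu_0h^{\kappa_0}$, then $u\in C_{k(t)+2h}$ a.e. in $Q_{1/2}$.
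\end{lemma}
\begin{proof}
Let $\Theta(t)=\int_{B_R}|u|^{p-1}(1+|y|)^{-n-sp}\dd y$. In both cases $\int_{-1}^0\Theta^{p'}\le M'$, where $M'$ depends only on the data and $M$. We set $\rho_j=\frac12+2^{-j-1}$, $h_j=2^{-j-2}h$ and
\[
k_j(t)=k(t)+\frac h{M'}\int_{-1}^t\Theta^{p'}+h(1-2^{-j}),\qquad Y_j=\iint_{Q_{\rho_j}}w_{k_j}(u)^r.
\]
Below, $\kappa$ denotes various exponents depending only on the data.

We restrict to $\LL_{\rho_j}$ with $\rho'=\frac12(\rho_j+\rho_{j+1})$. By \eqref{restrict}, the new source satisfies $|f_j|\le F+\gamma2^{j(n+sp)}(|u|^{p-1}+\Theta)$. Put $\tilde w=w_{k_j+h_j}(u)$. Young's inequality yields
\[
\big(|f_j|-k_j'/\gamma_1\big)_+\le\gamma h_j^{-\kappa}(1+\tilde w^{p-1}).
\]
We apply Lemma \ref{cacc} at the level $k_j+h_j$, with $\ell=p$ and a standard cutoff between $Q_{\rho_{j+1}}$ and $Q_{\rho'}$. The time integral of its right-hand side is at most
\[
\gamma h_j^{-\kappa}\iint_{Q_{\rho_j}}(\tilde w+\tilde w^2+\tilde w^p)\le\gamma h_j^{-\kappa}Y_j.
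\]
Here we used that $w_{k_j}(u)\ge h_j$ where $\tilde w>0$, and in case (i) also that $u$ is bounded.

The function $\hat w=(\tilde w-h_j)_+$ satisfies $\hat w\ge w_{k_{j+1}}(u)$ and $|\delta\hat w|^p\le h_j^{-2}|\delta u|^{p-2}\mathcal D$. Hence \eqref{sobolev} gives $\iint_{Q_{\rho_{j+1}}}\hat w^{p_*}\le\gamma h_j^{-\kappa}Y_j^{1+\vartheta}$. The set $\{\hat w>0\}\cap Q_{\rho_j}$ has measure at most $h_j^{-r}Y_j$, and $r<p_*$. By H\"older's inequality,
\[
Y_{j+1}\le\gamma h^{-\kappa}2^{j\kappa}Y_j^{1+\epsilon},\qquad\epsilon=\vartheta r/p_*.
\]
By \cite[Chapter I, Lemma 4.1]{Di}, $Y_j\to0$ if $Y_0\le(\gamma h^{-\kappa})^{-1/\epsilon}2^{-\kappa/\epsilon^2}$. Since $k\le k_j\le k+2h$, the lemma follows.
\end{proof}

The long-range interaction produces smallness of every polynomial order, so the size of $\kappa_0$ does no harm.

\begin{proposition}\label{pull}
For $\alpha\in(0,1)$ there is $\epsilon_0\in(0,\frac14)$, depending only on the data and $\alpha$, such that the following holds for $0<\epsilon\le\epsilon_0$. In setting {\rm(I)} or {\rm(II)}, let $\partial_tb(u)+\LL_Ru=f$ in $B_2\times(-2,0)$, where $R\ge2$, $|f|\le F(t)$ and $\gamma_1\int F\dd t\le\epsilon/4$. Suppose that $w_0(u)\le\epsilon$ in $B_R\times(-2,0)$ and that
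\begin{equation}\label{deep}
\big|\{y\in B_1:\dist(u(y,t),\R^N\setminus C_0)\ge\alpha\}\big|\ge\alpha\quad\text{for a.e. }t\in(-2,0).
\end{equation}
Then $u\in C_{\epsilon/2}$ a.e. in $Q_{1/2}$.
\end{proposition}
\begin{proof}
Let $k(t)=\gamma_1\int_{-2}^tF$ and $\eta=\eta_1(x)\min\{1,t+2\}$, where $\eta_1\in C_c^\infty(B_2)$ equals $1$ in $B_1$. Suppose that $y$ lies in the set in \eqref{deep} and that $w(x)>0$. The ball of radius $\alpha$ about $\xi'$ lies in $C_k$. Hence $S\xi'=0$, $S\xi\cdot\Delta\ge\alpha w$ and $\alpha\le|\Delta|\le\gamma$. It follows that $|\Delta|^{p-2}\mathcal D\ge\gamma^{-1}w(x)$.

Let $\ell>p$ and $\varsigma=\min\{1,p-1\}$. As $\bar w\le\epsilon$, Lemma \ref{cacc} and H\"older's inequality give
\[
\iint w\eta^\ell\le\gamma_\ell\,\epsilon^\varsigma\iint w\eta^{\ell-p}\le\gamma_\ell\,\epsilon^\varsigma\Big(\iint w\eta^\ell\Big)^{1-\frac p\ell}.
\]
Thus $\iint_{Q_1}w^p\le\iint w\eta^\ell\le\gamma_\ell\epsilon^{\varsigma\ell/p}$. We fix $\ell$ with $\varsigma\ell/p>\kappa_0$. For small $\epsilon$, Lemma \ref{DG}(i) applies with $h=\epsilon/8$.
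\end{proof}

We also record the energy estimate without truncation.

\begin{lemma}\label{energy}
Let $\partial_tb(u)+\LL_1u=f$ in $B_{1/2}\times(-1,0)$, with $|f|\le F(t)+M|u|^{p-1}$ and $\int F\dd t+\iint_{Q_1}|u|^{\bar p}\le M$. Suppose that $b$ has an entropy pair with $T(\xi)=\xi$ and $M^{-1}|u|^2\le\Phi(u)\le M|u|^2$. Then
\[
\esssup_{-4^{-sp}<t<0}\int_{B_{1/4}}|u|^2\dd x+\int_{-4^{-sp}}^0[u]^p_{W^{s,p}(B_{1/4})}\dd t\le\gamma.
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{chain} with $\phi=\eta^p$, where $\eta$ is a cutoff between $Q_{1/4}$ and $Q_{1/2}$. Young's inequality gives
\[
J(\delta u)\cdot\delta(\eta^pu)\ge\tfrac12\max\{\eta(x),\eta(y)\}^p|\delta u|^p-\gamma(|u(x)|^p+|u(y)|^p)|\delta\eta|^p.
\]
Since $F\int|u|\eta^p\le\gamma F(1+\int\Phi\eta^p)$, Gronwall's lemma completes the proof.
\end{proof}

\section{Reduction of oscillation near zero}
In this section $b=\beta$ and \eqref{range} holds.

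\subsection{A retention estimate}
The next lemma says that oscillation of $u$ in space creates a deficit $1-|u|$, and that the deficit cannot escape from a large ball.

\begin{lemma}\label{retain}
Let $L\ge2$ and $R\ge R_0=e^{2L}$. Let $\partial_t\beta(u)+\LL_Ru=f$ in $B_{R_0}\times(-1,0)$, with $|f|\le F(t)$ and $|u|\le1$ in $B_R\times(-1,0)$. There is an absolutely continuous function $\mathcal M(t)$ such that, for a.e. $t$,
\begin{gather}
\gamma^{-1}\int_{B_1}(1-|u|)\dd x\le\mathcal M\le\gamma\int_{B_{R_0}}(1-|u|)\dd x,\label{M1}\\
\mathcal M'\ge\gamma^{-1}[u]_{W^{s,p}(B_L)}^p-\gamma L^{\vartheta-1}(1+\mathcal M)-\gamma R_0^nF.\label{M2}
\end{gather}
The constant $\gamma$ does not depend on $L$ or $R$.
\end{lemma}
\begin{proof}
Let $\ell=p/\vartheta$ and
\[
\eta(x)=\min\Big\{1,\Big(2-\frac{\log(1+|x|)}L\Big)_+\Big\},\qquad Y=1-|u|^2+R_0^{-n}.
\]
Then $\eta=1$ in $B_L$, $\eta$ has compact support in $B_{R_0}$, and $\frac12\le Y^{-1/L}\le e^{2n}$. We define
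\[
\Psi(\xi)=q\int_{|\xi|}^1\sigma^q(1-\sigma^2+R_0^{-n})^{-\frac1L}\dd\sigma,\qquad\mathcal M(t)=\int\Psi(u)\eta^\ell\dd x.
\]
The function $\Psi$ is comparable to $1-|\xi|$, which gives \eqref{M1}. Moreover, $-\Psi$ and $T=Y^{-1/L}u$ form an entropy pair. Put $\phi=\eta^\ell Y^{-1/L}$. Lemma \ref{chain} and \eqref{identity} yield
\begin{equation}\label{M3}
\mathcal M'\ge\frac14\iint_{B_R\times B_R}\big((\phi(x)+\phi(y))|\delta u|^p-E\big)K-\gamma R_0^nF,
\end{equation}
where $E=|\delta u|^{p-2}\,\delta\phi\,\delta Y$.

Suppose that $E>0$. By symmetry we may assume $\delta\phi>0$ and $\delta Y>0$. With $d=1-\eta(y)/\eta(x)$ this means $(1-d)^{\ell L}<Y(y)/Y(x)<1$. Consequently $d>0$ and
\[
\delta\phi\le\ell d\,\phi(x),\qquad\delta Y\le\ell Ld\,Y(x),\qquad\delta Y\le2|\delta u|.
\]
If $p\le2$, these bounds give $E\le\gamma\phi(x)(LY(x))^{p-1}d^p$. If $p>2$, Young's inequality gives $E\le\frac12\phi(x)|\delta u|^p+\gamma\phi(x)(LY(x))^{p/2}d^p$. Recall that $1-\vartheta\le\min\{1,p-1\}$, $Y\le2$ and $\ell-p=\ell(1-\vartheta)$. In both cases we obtain
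\begin{equation}\label{M4}
E\le\tfrac12\phi(x)|\delta u|^p+\gamma L^{p-1}(\eta^\ell Y)(x)^{1-\vartheta}|\delta\eta|^p.
\end{equation}

Next, $|\delta\eta|\le L^{-1}|\log\frac{1+|x|}{1+|y|}|$. Splitting the integral at $|x-y|=\frac12(1+|x|)$, we find
\[
\int_{\R^n}\frac{|\delta\eta|^p}{|x-y|^{n+sp}}\dd y\le\gamma L^{-p}(1+|x|)^{-sp}.
\]
Since $sp/\vartheta\ge n$, the integral of the last term of \eqref{M4} against $K$ is at most
\[
\frac\gamma L\Big(\int\eta^\ell Y\dd x\Big)^{1-\vartheta}\Big(\int_{B_{R_0}}\frac{\mathrm dx}{(1+|x|)^n}\Big)^\vartheta\le\gamma L^{\vartheta-1}(1+\mathcal M).
\]
Together with \eqref{M3}, this proves \eqref{M2}.
\end{proof}

\subsection{The two alternatives}
\begin{proposition}\label{alternatives}
For $\sigma>0$ there exist $\rho_0,\rho_1\in(0,\frac12)$ and $\lambda\in[\frac12,1)$, depending only on the data and $\sigma$, such that every normalized $u$ satisfies at least one of the following.
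\begin{itemize}
\item \textbf{The first alternative.} $|u|\le\lambda$ a.e. in $Q_{\rho_0}$.
\item \textbf{The second alternative.} There is a unit vector $a$ such that
\begin{equation}\label{second}
\fint_{Q_{\rho_1}}|u-a|\dd x\dd t\le\sigma.
\end{equation}
\end{itemize}
\end{proposition}
\begin{proof}
Let $\tau\in(0,\frac12)$, to be fixed in terms of the data and $\sigma$. We choose $L$ so large that $\gamma L^{\vartheta-1}\le\tau$ in \eqref{M2} and $L^{-sp}\le\tau$. For $\rho_1\le(4R_0)^{-1}$, the map $u_1(x,t)=u(\rho_1x,\rho_1^{sp}t)$ solves the system with $\LL_{1/\rho_1}$ in $B_{2R_0}\times(-1,0)$. By \eqref{scaleF}, its source bound $F$ has arbitrarily small integral when $\rho_1$ is small. We require in particular that $\gamma R_0^n\int F\le\tau$. Let $\mathcal M$ be the function of Lemma \ref{retain} for $u_1$.

Step 1: \emph{Suppose that $\mathcal M>\tau$ on $(-\tau,0)$.} Let $\hat u(x,t)=u_1(R_0x,\tau t/2)$. By \eqref{M1}, there is $\alpha>0$, depending on the data and $\tau$, such that $|\hat u(\cdot,t)|\le1-2\alpha$ on a subset of $B_1$ of measure at least $\alpha$, for a.e. $t\in(-2,0)$. The kernel bounds for $\hat u$ depend on the same quantities. Let $\epsilon=\min\{\alpha,\epsilon_0\}$, with $\epsilon_0$ from Proposition \ref{pull}. For small $\rho_1$ that proposition applies in setting (I) with $r_0=1-\epsilon$. It gives $|\hat u|\le1-\epsilon/2$ in $Q_{1/2}$, which is the first alternative.

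Step 2: \emph{Suppose that $\mathcal M(t_0)\le\tau$ for some $t_0\in(-\tau,0)$.} We integrate \eqref{M2} backward from $t_0$ and use Gronwall's lemma. This gives
\[
\esssup_{-1<t<t_0}\int_{B_1}(1-|u_1|)\dd x+\int_{-1}^{t_0}[u_1]_{W^{s,p}(B_L)}^p\dd t\le\gamma\tau.
\]
Fix $0\le\varphi\in C_c^\infty(B_1)$ with $\int\varphi=1$, and let $z(t)=\int\beta(u_1)\varphi\dd x$. Restriction to $\LL_L$ adds at most $\gamma L^{-sp}$ to the source in $B_1$. By \eqref{mean}, $z$ varies by at most $\gamma\tau^{1/p'}$ on $(-1,t_0)$.

The map $\beta$ is uniformly continuous on the unit ball, and $|t_0|<\tau$. Hence $\iint_{Q_1}|\beta(u_1)-z(t_0)|$ is bounded by a quantity that depends only on the data and $\tau$ and tends to zero with $\tau$. As $\beta^{-1}$ is also uniformly continuous there, the same holds for $\iint_{Q_1}|u_1-a_0|$, where $a_0=\beta^{-1}(z(t_0))$. It then holds for $1-|a_0|$ as well. For small $\tau$ we obtain \eqref{second} with $a=a_0/|a_0|$.
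\end{proof}

\section{Reduction of oscillation away from zero}
\subsection{The limit system}
In this subsection $p>1$ is arbitrary.

\begin{proposition}\label{frozen}
There is $\alpha_1\in(0,s]$, depending only on the data, such that every normalized $v$ with $b=A$ satisfies $\essosc_{Q_r}v\le\gamma r^{\alpha_1}$ for $0<r\le1$.
\end{proposition}
\begin{proof}
Let $\hat v(x,t)=v(\rho_1x,\rho_1^{sp}t)$ with $\rho_1\le\frac14$. After restriction to $\LL_1$, Lemma \ref{energy} applies to $\hat v$ with $\Phi=\frac12\xi\cdot A\xi$, uniformly in $\rho_1$. Fix $0\le\varphi\in C_c^\infty(B_{1/8})$ with $\int\varphi=1$. We restrict to $\LL_{1/4}$ and use \eqref{mean}. It shows that $\int\hat v\varphi\dd x$ is bounded in $W^{1,\bar m}(-4^{-sp},0)$. This function therefore varies by at most $\frac18$ on $(-\tau,0)$, for some $\tau$ depending only on the data.

Fix a component $i$. Changing its sign preserves the system, so we may assume $\int\hat v_i\varphi\le\frac18$ on $(-\tau,0)$. Since $\hat v_i\ge-1$, we get $\int_{\{\hat v_i\le1/2\}}\varphi\ge\frac14$ for a.e. such $t$. Let $C_0$ be the box whose $i$th side is $[-2,1-\epsilon]$ and whose other sides are $[-2,2]$. Then $\hat v(x,\tau t/2)$ satisfies \eqref{deep} for all $\epsilon<\frac14$, with $\alpha$ depending only on the data. We take $\epsilon=\epsilon_0$, and then choose $\rho_1$ so small that Proposition \ref{pull} applies. It gives $\hat v_i(x,\tau t/2)\le1-\epsilon/2$ in $Q_{1/2}$.

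Doing this for every $i$, we find $c\in\R^N$ such that $\|v-c\|\le\lambda:=1-\epsilon/4$ in $Q_{\rho_0}$, where $\rho_0$ depends only on the data. By Lemma \ref{normal} the argument can be iterated with a fixed ratio $\rho$. Thus the oscillation of $v$ in $B_{\rho^j}\times(-(\lambda^{2-p}\rho^{sp})^j,0)$ is at most $\gamma\lambda^j$, and the proposition follows.
\end{proof}

\subsection{Decay of the excess}
We assume \eqref{range} again. For $a\ne0$ and $\omega>0$ let
\[
b_{a,\omega}(\xi)=\omega^{-1}\big(\beta(a+\omega\xi)-\beta(a)\big).
\]
With $u=a+\omega\xi$, an entropy pair for $b_{a,\omega}$ is given by $T(\xi)=\xi$ and
\[
\Phi(\xi)=\omega^{-2}\Big(\tfrac q{q+1}|u|^{q+1}-\beta(u)\cdot a+\tfrac1{q+1}|a|^{q+1}\Big).
\]
The bracket is positive for $u\ne a$. Taylor's formula at $u=a$ and compactness show that, for $\frac12\le|a|\le2$ and $|u|\le1$,
\begin{equation}\label{taylor}
\gamma^{-1}|\xi|^2\le\Phi(\xi)\le\gamma|\xi|^2,\qquad|b_{a,\omega}(\xi)-D\beta(a)\xi|\le\gamma\omega|\xi|^2.
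\end{equation}

Let $\gamma_2$ be the factor in front of the last bracket in \eqref{restrict} when $\rho'=\rho/2$. Given $\nu\in(0,1)$, we call $v$ \emph{$(a,\omega)$-flat} if $|a+\omega v|\le1$ in $Q_1$, $\partial_tb_{a,\omega}(v)+\LL_1v=f$ in $B_{1/2}\times(-1,0)$, and
\[
\iint_{Q_1}|v|^{\bar p}\le\nu,\qquad|f|\le F(t)+2\gamma_2|v|^{p-1},\qquad\|F\|_{\bar m}\le\nu.
\]

\begin{lemma}\label{decay}
There exist $\nu,\rho,\lambda,\omega_0\in(0,1)$, depending only on the data, with $\lambda^{2-p}\rho^{sp}<1$ and the following property. If $v$ is $(a,\omega)$-flat, $\frac12\le|a|\le2$ and $\omega\le\omega_0$, then there is $c$ with $|c|\le3\sqrt N$ such that
\[
\tilde v(x,t)=\lambda^{-1}\big(v(\rho x,\lambda^{2-p}\rho^{sp}t)-c\big)
\]
is $(a+\omega c,\lambda\omega)$-flat.
\end{lemma}
\begin{proof}
Consider any sequence of $(a_j,\omega_j)$-flat maps $v_j$ with $\frac12\le|a_j|\le2$ and $\omega_j\to0$. It suffices to find $\nu,\rho,\lambda$, independent of the sequence, such that the conclusion holds along a subsequence. We pass to subsequences without comment. In particular $D\beta(a_j)$ converges. After a rotation of $\R^N$, its limit is a diagonal matrix $A$.

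Step 1: \emph{Compactness.} By \eqref{taylor}, Lemma \ref{energy} and \eqref{sobolev}, the maps $v_j$ are bounded in $L^\infty(L^2)\cap L^p(W^{s,p})\cap L^{p_*}$ on $Q_{1/4}$. Let $\varphi\in C_c^\infty(B_{1/4})$. Restriction to $\LL_{1/4}$ and \eqref{mean} show that $\int b_{a_j,\omega_j}(v_j)\varphi\dd x$ is bounded in $W^{1,\bar m}$. By \eqref{taylor}, it differs from $D\beta(a_j)\int v_j\varphi\dd x$ by $O(\omega_j)$. Hence $v_j(\cdot,t)$ converges weakly in $L^2(B_{1/4})$ for a.e. $t$.

Consequently, the spatial mollifications of $v_j$ at any fixed scale $\epsilon$ converge boundedly a.e. They differ from $v_j$ locally by $O(\epsilon^s)$ in $L^p$. Thus $v_j\to v$ in $L^1(Q_{1/4})$. Since $p_*>\bar p$, the convergence holds in $L^{\bar p}(Q_{1/4})$.

We may assume that $K_j|x-y|^{n+sp}$ converges weakly-$*$ in $L^\infty$. For a test function $\varphi$, the products $J(\delta v_j)\cdot\delta\varphi$ converge in $L^1(\mathrm d\mu\dd t)$. Indeed, they converge away from the diagonal, and the set $|x-y|<\epsilon$ contributes $O(\epsilon^{1-s})$ by H\"older's inequality. In $B_{1/8}$ the restricted sources are bounded by
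\[
F_j+\gamma\int_{B_1}|v_j|^{p-1}\dd y+\gamma|v_j|^{p-1}.
\]
We take weak limits in $L^{\bar m}$ and obtain
\[
A\partial_tv+\LL_{1/4}v=f\ \text{ in }Q_{1/8},\qquad|f|\le F(t)+\gamma|v|^{p-1},\qquad\|F\|_{\bar m}\le\gamma\nu^{\frac{p-1}{\bar p}}.
\]

Step 2: \emph{Regularity of the limit.} We dilate $Q_{1/8}$ to $Q_1$ and apply Lemma \ref{DG}(ii) with $C_0=\{0\}$, $h=1$ and $k=\gamma_1\int_{-1}^tF$. This fixes $\nu$ and gives $\max_i|v_i|\le3$ in $Q_{1/16}$, where $v_i$ now denotes a component of $v$. Next we restrict to $\LL_{1/16}$ in $Q_{1/32}$, and use Lemma \ref{normal} and Proposition \ref{frozen}. We find $c$ with $|c|\le3\sqrt N$ such that
\begin{equation}\label{limit}
|v-c|\le\gamma\big(|x|+|t|^{\frac1{sp}}\big)^{\alpha_1}\quad\text{in }Q_{1/16}.
\end{equation}

Step 3: \emph{Rescaling.} Let $\lambda=\rho^{\alpha_2}$. We choose $\alpha_2\in(0,\alpha_1/2)$ so small that $\lambda^{2-p}\rho^{sp}\le\rho^{sp/2}$ and that the factor in \eqref{scaleF}, with $\theta=\lambda^{2-p}$, is a positive power of $\rho$. Call this factor $\epsilon(\rho)$. We restrict the system for $v_j$ to $\LL_\rho$ and rescale. Then $\tilde v_j$ solves the required system, with a source bounded by $\tilde F_j+(\gamma_2+\gamma\rho^{sp})|\tilde v_j|^{p-1}$, where
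\[
\tilde F_j(t)=\rho^{sp}\lambda^{1-p}\bigg[F_j+\gamma+\gamma\int_{B_1\setminus B_\rho}\frac{|v_j-c|^{p-1}}{|y|^{n+sp}}\dd y\bigg](\lambda^{2-p}\rho^{sp}t).
\]
The terms $F_j+\gamma$ and the integral over $B_1\setminus B_{1/16}$ contribute at most $\gamma\epsilon(\rho)$ to $\|\tilde F_j\|_{L^{\bar m}(-1,0)}$. In the remaining integral we can pass to the limit, because $\bar m\le p'$. From \eqref{limit} and $\alpha_1(p-1)<sp$ we deduce, for $\rho\le16^{-2}$,
\begin{gather*}
\limsup_{j\to\infty}\|\tilde F_j\|_{L^{\bar m}(-1,0)}\le\gamma\epsilon(\rho)+\gamma\rho^{(\frac{\alpha_1}2-\alpha_2)(p-1)},\\
\limsup_{j\to\infty}\iint_{Q_1}|\tilde v_j|^{\bar p}\le\gamma\rho^{(\frac{\alpha_1}2-\alpha_2)\bar p}.
\end{gather*}
We fix $\rho$ so that both bounds are less than $\nu$ and $\gamma\rho^{sp}\le\gamma_2$. Then $\tilde v_j$ is flat for large $j$.
\end{proof}

Let $E(u,r)=\inf_{c\in\R^N}\fint_{Q_r}|u-c|\dd x\dd t$.

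\begin{proposition}\label{away}
There exist $\sigma,\alpha_3\in(0,1)$, depending only on the data, with the following property. If $u$ is normalized with $b=\beta$, and \eqref{second} holds for some $\rho_1\le1$ and some unit vector $a$, then $E(u,r)\le\gamma(r/\rho_1)^{\alpha_3}$ for $0<r\le1$.
\end{proposition}
\begin{proof}
We take the constants from Lemma \ref{decay} and fix $\omega\le\omega_0$ with $3\sqrt N\omega\le\frac12(1-\lambda)$. Let $u_1(x,t)=u(\rho_1x,\rho_1^{sp}t)$. Its source bound satisfies $\|F\|_{\bar m}\le M_0$. For $\rho_2\le\frac12$ with $\omega^{2-p}\rho_2^{sp}\le1$, let
\[
v(x,t)=\omega^{-1}\big(u_1(\rho_2x,\omega^{2-p}\rho_2^{sp}t)-a\big).
\]
After restriction to $\LL_1$, the source of $v$ is bounded by
\[
\gamma_2|v|^{p-1}+\rho_2^{sp}\omega^{1-p}\Big[F+\gamma+\gamma\rho_2^{-n-sp}\int_{B_1}|u_1-a|^{p-1}\dd y\Big](\omega^{2-p}\rho_2^{sp}t).
\]
We first fix $\rho_2$ so that $F+\gamma$ contributes at most $\nu/2$ in $L^{\bar m}(-1,0)$. Since $|u_1-a|\le2$, we can then fix $\sigma$ so that $v$ is $(a,\omega)$-flat.

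By the choice of $\omega$, the successive centers stay within $\frac12$ of $a$, so Lemma \ref{decay} can be iterated indefinitely. We obtain vectors $c_j$ such that
\[
\fint_{Q^j}|v-c_j|^{\bar p}\le\gamma\lambda^{j\bar p},\qquad Q^j=B_{\rho^j}\times\big(-(\lambda^{2-p}\rho^{sp})^j,0\big).
\]
The cylinder $Q^j$ contains $Q_{r_j}$ with $r_j=(\rho\lambda^{(2-p)_+/(sp)})^j$. The ratio $|Q^j|/|Q_{r_j}|$ equals $\lambda^{-j(p-2)}$ if $p\ge2$. If $p<2$, it equals $\lambda^{-jn(2-p)/(sp)}\le\lambda^{-j}$. In both cases $\fint_{Q_{r_j}}|v-c_j|^{\bar p}\le\gamma\lambda^j$. This proves the claim for small $r/\rho_1$. For the remaining $r$ it follows from $|u|\le1$.
\end{proof}

\subsection{The proof of Theorem \ref{main1}}
By translation and scaling we assume $\mathfrak z=0$ and $R=1$. We move the integral over $\R^n\setminus B_1$ to the right-hand side. Then $\partial_t\beta(u)+\LL_1u=f$ in $B_{1/2}\times(-1,0)$, where $|f|\le F(t)$ and $\|F\|_{\bar m}\le\gamma M^{p-1}$. Let $z_0\in Q_{1/4}$. Lemma \ref{normal}, applied at $z_0$ with $\lambda=M$, produces a normalized map $u_0$ by a change of variables that depends only on the data and $M$. We claim that
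\begin{equation}\label{campanato}
E(u_0,r)\le\gamma r^\alpha\quad\text{for }0<r\le1,
\end{equation}
where $\gamma$ and $\alpha$ depend only on the data. For $q=1$ this is Proposition \ref{frozen} with $A=I$.

Now assume \eqref{range}. We take $\sigma$ from Proposition \ref{away}, then $\rho_0,\rho_1,\lambda$ from Proposition \ref{alternatives}, and then $\rho$ from Lemma \ref{normal}. As long as $u_j$ satisfies the first alternative, the map
\[
u_{j+1}(x,t)=\lambda^{-1}u_j(\rho x,\lambda^{q+1-p}\rho^{sp}t)
\]
is again normalized. Let $j_0\le\infty$ be the first index for which the first alternative fails. There is $\varsigma\in(0,1)$ such that this change of variables maps each $Q_r$ onto a set between $Q_{\varsigma r}$ and $Q_r$. Hence
\begin{equation}\label{near}
|u_0|\le\lambda^j\quad\text{in }Q_{\varsigma^j}\quad\text{for }j\le j_0.
\end{equation}
If $j_0<\infty$, Proposition \ref{away} applies to $u_{j_0}$. For $r\le\varsigma^{j_0}$ it gives
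\begin{equation}\label{far}
E(u_0,r)\le\varsigma^{-j_0(n+sp)}E(u_{j_0},\varsigma^{-j_0}r)\le\gamma\varsigma^{-j_0(n+sp+1)}r^{\alpha_3}.
\end{equation}
Put $l=2(n+sp+1)/\alpha_3$. Given $r$, choose $j$ with $\varsigma^{(j+1)l}<r\le\varsigma^{jl}$. If $j\le j_0$, then \eqref{near} gives $E(u_0,r)\le\lambda^j$, which is bounded by a multiple of a fixed power of $r$. If $j>j_0$, then \eqref{far} gives $E(u_0,r)\le\gamma r^{\alpha_3/2}$. This proves \eqref{campanato}.

Returning to $u$, we have $\inf_c\fint_{Q_r(z_0)}|u-c|\le\gamma_0r^\alpha$ for all $z_0\in Q_{1/4}$ and all small $r$. By summation over dyadic radii, the mean of $u$ over $Q_r(z_0)$ lies within $\gamma_0r^\alpha$ of $u(z_0)$ at every Lebesgue point $z_0$. Two such cylinders overlap in a fixed fraction of their measure when the parabolic distance of their vertices is a small multiple of $r$. This gives \eqref{holder}. \qed

\section{Discontinuous solutions}
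In this section $1<p<\frac{2n}{n+s}$ and $q\ne1$, so that
\[
\kappa:=\frac{sp}{2-p}<n.
\]
It suffices to treat $N=n+1$. We write $r=|x|$, $r'=|y|$ and $\hat x=x/|x|$. A pair $(g_1(r),g_2(r))$ is identified with the field $(g_1(r),g_2(r)\hat x)\in\R\times\R^n$, and $a=(1,0)$. All kernels will be invariant under simultaneous orthogonal transformations of $x$ and $y$, so all fields below have this form. We shall construct a profile $U$ and a symmetric kernel $k$, comparable to $|x-y|^{-n-sp}$, such that
\begin{equation}\label{profile}
x\cdot\nabla\beta(U)+\mathrm{P.V.}\int_{\R^n}J(\delta U)k(x,y)\dd y=0.
\end{equation}

\subsection{Auxiliary lemmas}
The profile will run through a plane curve. Along this curve, the velocity of $\beta(U)$ must be a positive combination of directions from $U$ toward later values.

\begin{lemma}\label{curve}
There is a smooth curve $\Gamma:[0,\psi_*]\to\R^2\setminus\{0\}$ with $\Gamma'\ne0$ that has the following properties, where $V=\beta(\Gamma)$.
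\begin{itemize}
\item[(i)] $\Gamma_1<1$ on $[0,\psi_*)$ and $\Gamma_2>0$ on $(0,\psi_*)$. Near $0$, $\Gamma_1$ extends to a smooth even function and $\Gamma_2$ to a smooth odd function.
\item[(ii)] $\Gamma(\psi_*-\tau)=(1-\tau A_1(\tau),\tau^jA_2(\tau))$ for small $\tau\geq 0$, where $j>q$ is an integer and $A_1,A_2$ are smooth and positive.
\item[(iii)] Let $\mathcal K(\psi)$ be the convex cone generated by the vectors $P-\Gamma(\psi)$, where
\begin{equation}\label{points}
P=(\Gamma_1(\psi'),\sigma\Gamma_2(\psi')),\qquad\psi<\psi'<\psi_*,\quad|\sigma|<1.
\end{equation}
Then $\mathcal K(0)=\R^2$, and $V'(\psi)$ is an interior point of $\mathcal K(\psi)$ for $0\le\psi<\psi_*$.
\end{itemize}
\end{lemma}
\begin{proof}
For $0<\psi<\psi_*$, the closure of $\mathcal K(\psi)$ contains $\Gamma'(\psi)$, $a-\Gamma(\psi)$ and $(0,-1)$. If $\Gamma_1<0$ somewhere after $\psi$, then the origin is interior to the convex hull of the points \eqref{points}. In that case $-\Gamma(\psi)$ is interior to $\mathcal K(\psi)$. Moreover,
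\begin{equation}\label{Vprime}
V'=|\Gamma|^{q-1}\big(\Gamma'-(1-q)(\log|\Gamma|)'\,\Gamma\big).
\end{equation}
So $V'(\psi)$ is interior to $\mathcal K(\psi)$ whenever
\begin{equation}\label{spiral}
(1-q)|\Gamma|'(\psi)>0\quad\text{and}\quad\Gamma_1<0\text{ somewhere after }\psi.
\end{equation}

\emph{The case $q<1$.} We take $\Gamma=e^{\psi^2-\pi^2}(-\cos\psi,\sin\psi)$ and $\psi_*=\pi$. Then (i) and (ii) hold with $j=1$. Since $\Gamma_1(\psi)<\Gamma_1(0)$ for small $\psi>0$, we have $\mathcal K(0)=\R^2$. Condition \eqref{spiral} holds for $0<\psi<\frac\pi2$. For $\frac\pi2\le\psi<\pi$ we have $\Gamma_1'>0$ and $V_1'>0$, and \eqref{Vprime} gives $\det(\Gamma',V')<0$. There $V'$ is a positive combination of the independent vectors $\Gamma'$ and $(0,-1)$.

\emph{The case $q>1$.} Fix an integer $j\ge4$ with $j>2q(2j)^{1-1/q}$. We define the last arc of the curve by
\[
V(\psi_*-\tau)=(1-\tau,\tfrac14\tau^j),\qquad 0\le\tau\le1+\tfrac1j,\qquad\Gamma=|V|^{\frac1q-1}V.
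\]
Then (ii) holds. On this arc $|V|\ge\frac1{2j}$. Also $\Gamma_1\le(1-\tau)_+^{1/q}$, so that $1-\Gamma_1\ge\frac\tau{2q}$. Hence $jV_2/\tau>\Gamma_2/(1-\Gamma_1)$. This says that $V'=(1,-jV_2/\tau)$ is a positive combination of $a-\Gamma$ and $(0,-1)$.

The first point $b$ of this arc satisfies $b_1<0$ and $|b|<1$, and $|\Gamma|'<0$ there. Choose $\rho\in(|b|,1)$. We start the curve as $\rho e^{-\psi^2}(\cos\psi,\sin\psi)$ and join it smoothly to the last arc inside the open upper half-plane, keeping $|\Gamma|'<0$ for $\psi>0$. To do so, one interpolates the polar angle as a function of the radius. On this first part \eqref{spiral} holds for $\psi>0$. Finally, $\Gamma(0)$ is interior to the triangle with vertices $a$ and $(b_1,\pm b_2)$, so $\mathcal K(0)=\R^2$.
\end{proof}

Let $\psi(r)$ be a smooth function with $\psi'>0$, which equals $\epsilon\arsinh r$ near $r=0$ and equals $\psi_*-r^{-\kappa}$ for large $r$. It will be specified below. Put
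\[
U=(U_1,U_2)=\Gamma(\psi(r)),\qquad Z(r)=\operatorname{diag}(1-U_1,U_2).
\]
The field $U$ is smooth on $\R^n$ and $DU$ never vanishes. Both $1-U_1$ and $|U-a|$ are comparable to $(1+r)^{-\kappa}$. Unless stated otherwise, constants may now depend on $\Gamma$ and $\psi$.

\begin{lemma}\label{base}
There is a symmetric kernel $k_0$, comparable to $|x-y|^{-n-sp}$, for which $g_0=\mathrm{P.V.}\int J(\delta U)k_0\dd y$ converges locally uniformly. The field $g_0$ is locally bounded, and $Z^{-1}g_0$ is bounded for $r\ge1$.
\end{lemma}
\begin{proof}
Let $r_-=\min\{r,r'\}$ and $r_+=\max\{r,r'\}$. Call a pair $(x,y)$ distant if $r_+\ge\max\{2r_-,r_*\}$. If $r_*$ is large, then $|\delta U|$ is comparable to $(1+r_-)^{-\kappa}$ for distant pairs. For these pairs we put
\[
k_0=|\delta U|^{2-p}(1+r_-)^{sp}r_+^{-n-sp},
\]
and for all others we put $k_0=|x-y|^{-n-sp}$. This kernel has the required bounds.

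Since $1<p<2$, every $C^2$ map $W$ satisfies
\begin{equation}\label{PV}
\big|J(W(x+h)-W(x))-J(DW(x)h)\big|\le\gamma|h|^2|DW(x)h|^{p-2}
\end{equation}
for small $h$. If $DW(x)\ne0$, the right-hand side is integrable near $h=0$ against $|h|^{-n-sp}$, because $p-2>-1$ and $s<1$. The bound depends only on the $C^2$ norm and on a lower bound for $|DW(x)|$. As $J(DW(x)h)$ is odd in $h$, the principal value converges locally uniformly and is locally bounded.

Now let $r$ be large and $\tau=r^{-\kappa}$. We must show that the two components of $g_0$ are $O(\tau)$ and $O(\tau^j)$. After integration over $\hat y$, the distant pairs contribute
\[
\int(1+r_-)^{sp}r_+^{-n-sp}\big(U_1(r)-U_1(r'),\,U_2(r)\big)\dd y,
\]
which has this size because $\kappa<n$. For the other pairs we set
\[
W(z)=\tau^{-1}(U(rz)-a)=\big(W_1(|z|),\tau^{j-1}W_2(|z|)\hat z\big),\qquad\tfrac12<|z|<2.
\]
By (ii), $W_1$ and $W_2$ are bounded in $C^2$ and $W_1'\ge\gamma^{-1}$, uniformly in $r$. Since $\tau^{p-1}r^{-sp}=\tau$, these pairs contribute
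\[
\tau\,\mathrm{P.V.}\int_{\frac12<|z|<2}\frac{J(W(\hat x)-W(z))}{|\hat x-z|^{n+sp}}\dd z.
\]
The first component is $O(\tau)$ by \eqref{PV}. For the second we use
\[
W_2(1)-W_2(|z|)\,\hat x\cdot\hat z=\frac{W_2'(1)}{W_1'(1)}\big(W_1(1)-W_1(|z|)\big)+O(|\hat x-z|^2).
\]
The main term gives $O(\tau^{j-1})$ times the first component. The remainder gives at most
\[
\gamma\tau^j\int_{\frac12<|z|<2}\big||z|-1\big|^{p-2}|\hat x-z|^{2-n-sp}\dd z\le\gamma\tau^j.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{main2}}
We look for $k=\lambda k_0+|\delta U|^{2-p}k_1$, where $\lambda>0$ is small and $k_1\ge0$ is symmetric. Then \eqref{profile} becomes the linear equation
\begin{equation}\label{linear}
\int k_1(x,y)\big(U(y)-U(x)\big)\dd y=g+\lambda g_0,\qquad g=r\psi'(r)V'(\psi(r)).
\end{equation}

For $|\sigma|<1$, choose a bounded function $\chi_\sigma(\hat x\cdot\hat y)\ge0$ whose mean over $\hat y$ is $1$ and for which the mean of $\chi_\sigma\hat y$ is $\sigma\hat x$. We take $\chi_0=1$. Let $S$ be a spherical shell about the origin. A \emph{link} to $(S,\sigma)$ with strength $c(r)\ge0$ is the kernel
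\[
|S|^{-1}\chi_\sigma(\hat x\cdot\hat y)\big(c(r)\mathbf 1_S(y)+c(r')\mathbf 1_S(x)\big).
\]
Its first summand contributes to the left-hand side of \eqref{linear} the \emph{pull}
\[
c(r)\Big(\fint_S(U_1,\sigma U_2)\dd y-(U_1,U_2)(r)\Big).
\]
We call the contribution of its second summand the \emph{reaction}. It is supported in $S$. Our links will always point far outward, which makes the reactions small.

Step 1: \emph{Choice of the outer region.} On pairs of bounded radial functions on a shell $S$, consider the operator
\[
\mathcal T_0(c_1,c_2)=\Big(c_1,\,-c_1-c_2-\fint_Sc_2\Big).
\]
Its inverse is bounded in $L^\infty$ by an absolute constant, and $\mathcal T_0(q,\frac{j-q}2)=(q,-j)$. Recall that $j>q$. Hence there is $d_0=d_0(q,j)>0$ with the following property. If $\mathcal T$ is linear, $\|\mathcal T-\mathcal T_0\|\le d_0$, and $|G-\omega(q,-j)|\le3d_0\omega$ on $S$ for a constant $\omega>0$, then
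\begin{equation}\label{solve}
G=\mathcal T(c_1,c_2)\quad\text{with}\quad0\le c_1,c_2\le\gamma(q,j)\,\omega.
\end{equation}
By (ii), the vector $(\psi_*-\psi)\operatorname{diag}(1-\Gamma_1,\Gamma_2)^{-1}V'$ tends to $(q,-j)$ as $\psi\to\psi_*$. We fix $\psi_1\in(0,\psi_*)$ such that it lies within $d_0$ of this limit for $\psi\ge\psi_1$.

Step 2: \emph{The region $\psi\le\psi_1$.} Let $\mathcal E$ be the compact set of pairs $(\psi,\varsigma V'(\psi))$ for which either $\psi\in[0,\psi_1]$ and $\varsigma\in[\frac12,1]$, or $\psi=0$ and $\varsigma\in[0,1]$. For $(\psi,v)\in\mathcal E$, (iii) gives a finite representation $v=\sum c_i(P_i-\Gamma(\psi))$ with points \eqref{points}, positive coefficients, and vectors that span $\R^2$. Such a representation persists, with continuous coefficients, under small changes of $\psi$, $v$ and $P_i$.

By compactness there are $d>0$ and finitely many points $P_i=(\Gamma_1(\psi^i),\sigma_i\Gamma_2(\psi^i))$ with the following property. If $(\psi,v)$ is within $d$ of $\mathcal E$ and $|\tilde P_i-P_i|\le d$, then
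\begin{equation}\label{rep}
v=\sum_ic_i(\tilde P_i-\Gamma(\psi)),\qquad0\le c_i\le\gamma,\qquad c_i=0\ \text{ unless }\psi\le\psi^i-d.
\end{equation}
The coefficients can be chosen as Borel functions of $(\psi,v)$.

Fix $\psi_2<\psi_*$ larger than $\psi_1$ and all $\psi^i$. We now require that $\psi(r)=\epsilon\arsinh r$ as long as $\psi\le\psi_2$. In the rest of this step, constants do not depend on $\epsilon$. Define $r_i$ by $\psi(r_i)=\psi^i$, and let $S_i=\{r_i\le r\le2r_i\}$. On $S_i$ the function $\psi$ varies by at most $\epsilon$. For small $\epsilon$ we therefore have $\psi\le\psi_2$ on $S_i$, and $\tilde P_i=\fint_{S_i}(U_1,\sigma_iU_2)$ is within $d$ of $P_i$.

We use links to $(S_i,\sigma_i)$ whose strengths are at most $\gamma\epsilon$ and are supported in $\{\psi\le\min\{\psi_1,\psi^i-d\}\}$. On this set $r\le e^{-d/\epsilon}r_i$, so the reactions are at most $\gamma\epsilon e^{-nd/\epsilon}$. For $\psi\le\psi_1$, equation \eqref{linear} asks that the sum of the pulls be $\epsilon v$, where
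\[
v=\frac r{\sqrt{1+r^2}}V'(\psi)+\epsilon^{-1}\big(\lambda g_0-\text{reactions}\big).
\]
If $\epsilon$ is small, and $\lambda$ is small in terms of $\epsilon$ and $g_0$, then $(\psi,v)$ is within $d$ of $\mathcal E$. Here we use that $\psi\le\epsilon$ for $r\le1$. The reactions at $r$ involve only the strengths at radii where $\psi\le\psi(r)-d$. We can thus define the strengths $\epsilon c_i$ by \eqref{rep} on successive $\psi$-intervals of length $d$. This solves \eqref{linear} for $\psi\le\psi_1$.

For $\psi>\psi_1$ put $\omega(r)=r\psi'(r)/(\psi_*-\psi(r))$. Where $\psi_1\le\psi\le\psi_2$, we have $\omega\ge\gamma^{-1}\epsilon$ and $|Z^{-1}|\le\gamma$. For small $\epsilon$ it follows from Step 1 that
\begin{equation}\label{load}
\big|Z^{-1}(g-\text{reactions of Step 2})-\omega(r)(q,-j)\big|\le2d_0\,\omega(r)\quad\text{for }\psi>\psi_1.
\end{equation}
We now fix $\epsilon$ and the whole function $\psi(r)$. Then $\omega$ is continuous and positive, and it equals $\kappa$ for large $r$.

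Step 3: \emph{The region $\psi>\psi_1$.} We divide this region into shells $S=\{\rho<r\le(1+d_1)\rho\}$, where $d_1$ is small. Let $L$ be large. For each $S$ we add to $k_1$ a link to $(LS,0)$, with a strength $c_1$ supported in $S$, and the kernel
\[
|S|^{-1}\big(c_2(r)+c_2(r')\big)\mathbf 1_S(x)\mathbf 1_S(y).
\]
On $S$, their contribution to \eqref{linear}, multiplied by $Z^{-1}$, is
\begin{align*}
\mathcal T(c_1,c_2)={}&c_1(r)\bigg(1-\frac{\fint_{LS}(1-U_1)}{1-U_1(r)},\,-1\bigg)\\
&+\fint_S\big(c_2(r)+c_2(r')\big)\bigg(\frac{U_1(r')-U_1(r)}{1-U_1(r)},\,-1\bigg)\dd y.
\end{align*}
Hence $\|\mathcal T-\mathcal T_0\|\le\gamma(L^{-\kappa}+d_1)$, uniformly in $S$. On $LS$ the reaction is
\[
L^{-n}\fint_Sc_1(r')\big(U_1(r')-U_1(r),\,-U_2(r)\big)\dd y.
\]
After multiplication by $Z(r)^{-1}$, it is at most $\gamma L^{\kappa-n}\sup c_1$. The condition $\kappa<n$ makes this small.

The shells $LS$ are disjoint, and each lies outside its shell $S$. We treat the shells $S$ in increasing order. Choose $d_1$, $L^{-1}$ and $\lambda$ so small that $\|\mathcal T-\mathcal T_0\|\le d_0$ and that the following three errors add up to at most $d_0\inf\omega$:
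\begin{itemize}
\item the error from replacing $\omega(r)$ by $\omega(\rho)$ in \eqref{load};
\item the normalized reaction from an earlier shell, whose strength obeys \eqref{solve};
\item the term $\lambda Z^{-1}g_0$, which is controlled by Lemma \ref{base}.
\end{itemize}
Then \eqref{solve} yields uniformly bounded functions $c_1,c_2\ge0$ for which \eqref{linear} holds on $S$. This completes the construction of $k_1$.

We have $k_1\le\gamma(1+r)^{-n}$, and $1+r$ is comparable to $1+r'$ on the support of $k_1$. There $|\delta U|^{2-p}\le\gamma(1+r)^{-sp}$. Thus $|\delta U|^{2-p}k_1\le\gamma|x-y|^{-n-sp}$, and $k$ is comparable to $|x-y|^{-n-sp}$.

Step 4: \emph{The solution.} For $t<0$ we put
\[
u(x,t)=U\big(|t|^{-\frac1{sp}}x\big),\qquad K(x,y,t)=\frac1{sp}|t|^{-\frac{n+sp}{sp}}k\big(|t|^{-\frac1{sp}}x,|t|^{-\frac1{sp}}y\big).
\]
For $t\ge0$ we put $u=a$ and $K=|x-y|^{-n-sp}$. Then \eqref{kernel} holds for some $\Lambda$. The map $u$ is bounded, and it belongs to $C(\R;L^{q+1}_{\rm loc})$ by dominated convergence. Since $|DU|\le\gamma(1+r)^{-1}$, we have
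\[
\int_{\R^n}\frac{|\delta u|^p}{|x-y|^{n+sp}}\dd y\le\frac\gamma{|x|^{sp}+|t|},
\]
and the right-hand side is locally integrable in $\R^{n+1}$. Thus $u\in L^p_{\rm loc}(W^{s,p}_{\rm loc})$.

By \eqref{profile}, the system holds pointwise for $t<0$, with a locally uniform principal value. Hence it holds weakly there. It is trivial for $t>0$. The continuity of $\beta(u)$ in $L^1_{\rm loc}$ at $t=0$ extends the weak formulation across that time. Finally, $u$ is continuous for $t<0$ and $u(0,t)=U(0)\ne a$, while $u(x,t)\to a$ as $t\uparrow0$ for $x\ne0$. Therefore $\essosc_{Q_r}u\ge|U(0)-a|$ for every $r>0$. \qed

\end{document}
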